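\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kah}{K\"{a}hler }
\newcommand{\db}{\overline{\partial}}
\newcommand{\idd}{i\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sO}{\mathscr{O}}

\begin{document}
\title[Bogomolov-Sommese and Le Potier type vanishing]
{Bogomolov-Sommese and Le Potier type vanishing theorems for vector bundles with Griffiths positive singular Hermitian metrics}
\author{Claude}
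\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Bogomolov-Sommese theorem to every rank: on a compact \kah manifold, a pseudo-effective vector bundle of rank $r$ with a nonzero map to logarithmic $p$-forms has numerical dimension at most $p+r-1$. This bound is sharp.
We determine all bidegrees in which Nadel type vanishing holds for Griffiths positive, or dual Nakano positive, singular Hermitian metrics of higher rank. We also prove a Le Potier type theorem for such metrics, with no twist by the determinant and no condition on the singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For line bundles, singular Hermitian metrics give vanishing theorems in two families of bidegrees: $(n,q)$, by the Demailly-Nadel theorem, and $(p,n)$, by theorems of Bogomolov-Sommese type. In higher rank, the basic notion of positivity for singular metrics is that of Griffiths, which does not provide the usual $L^2$-estimates. This article determines what it nevertheless implies.

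Unless stated otherwise, $(X,\omega)$ is a connected compact \kah manifold of dimension $n$, $E$ is a holomorphic vector bundle of rank $r$ on $X$, and $D$ is a simple normal crossing divisor, possibly zero.

The Bogomolov-Sommese theorem \cite{Bog78}, \cite{SS85} says that a line bundle $M\subset\Omega^p_X(\log D)$ on a projective manifold satisfies $\kappa(M)\leq p$. For $D=0$, Mourougane \cite{Mou98} and Boucksom \cite{Bou02b} obtained versions on \kah manifolds in terms of the numerical dimension. The logarithmic case was recently settled by Li, Meng, Pang, Qing and Zhou \cite{LMPQZ26}.

Our first result extends these theorems to every rank. The numerical dimension $\nd(E)$ is the largest numerical dimension of a pseudo-effective class that can be subtracted from $E$ without destroying its pseudo-effectivity (see Definition \ref{def nd}).

\begin{theorem}\label{thm BS}
Let $E$ be pseudo-effective. Then
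\[
H^0(X,\Omega^p_X(\log D)\otimes E^*)=0\qquad\text{for } p\leq\nd(E)-r.
\]
\end{theorem}

The range is optimal for every rank (see Remark \ref{rem sharp}). No Hermitian metric on $E$ is required. For example, the theorem applies to $E=F\otimes M$, where $F$ is a nef vector bundle and $M$ is a pseudo-effective line bundle; in this case $\nd(E)\geq\nd(M)$.

For a singular Hermitian metric $h$ on $E$, let $\sE(h)$ be the sheaf of locally square integrable holomorphic sections. Watanabe proved the vanishing of $H^n(X,\Omega_X^p\otimes L\otimes\sI(h))$, $p>0$, for strictly positive singular metrics on a line bundle $L$ \cite{Wat23} (see also \cite{LMNWZ22}), and gave two extensions to vector bundles. One assumes that $h$ is strictly dual Nakano positive and that $\det h$ is bounded. The other assumes strict Griffiths positivity, but replaces $h$ by $h\otimes\det h$. The vanishing theorems of \cite{deC98}, \cite{Iwa21}, \cite{Ina22}, \cite{Wat22} and \cite{LLYZ24} likewise rest on positivity of Nakano type or on a twist by the determinant. We remove both the twist and the boundedness assumption.

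\begin{theorem}\label{thm top}
If $h$ is strictly Griffiths positive, then
\[
H^n(X,\Omega_X^p\otimes\sE(h))=0\qquad\text{for } p\geq\min\{r,n\}.
\]
If $h$ is strictly dual Nakano positive, the same holds for all $p\geq1$.
\end{theorem}

The coherence of $\sE(h)$ is neither assumed nor used.

For smooth Griffiths positive metrics, Le Potier's theorem \cite{LeP75} gives $H^q(X,\Omega^p_X\otimes E)=0$ for $p+q\geq n+r$. Algebraic results combining it with Kawamata-Viehweg vanishing are in \cite{Ara04}. We obtain the following version for arbitrary singular metrics. Here $\sE_+(h)$ is the sheaf of holomorphic sections $s$ such that $|s|_h$ is locally in $L^t$ for some $t>2$.

\begin{theorem}\label{thm LP}
Let $h$ be a Griffiths semi-positive singular Hermitian metric on $E$.
\begin{itemize}
\item[(a)] Assume that $h$ is strictly Griffiths positive and $q\geq r$. Then the natural map
\[
H^q(X,K_X\otimes\sE(h))\longrightarrow H^q(X,K_X\otimes E)
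\]
is zero. If moreover $\sE(h)$ is locally free, then $H^q(X,K_X\otimes\sE(h))=0$.
\item[(b)] In general, the map $H^q(X,K_X\otimes\sE_+(h))\to H^q(X,K_X\otimes E)$ is zero for $q\geq n-\nd(E)+r$. In particular, $H^q(X,K_X\otimes E)=0$ if in addition $q>\dim V(\sI(\det h))$.
\end{itemize}
\end{theorem}

One might expect the source of the map in (a) to vanish always, as it does in rank one. This is false, and the $L^2$-Dolbeault lemma behind the usual proofs fails as well.

\begin{theorem}\label{thm ex}
\begin{itemize}
\item[(a)] Every abelian variety $X$ of dimension $n\geq2$ carries a vector bundle of rank two with a strictly dual Nakano positive singular Hermitian metric $h$ such that $\sE(h)$ is coherent and
\[
H^q(X,\Omega^p_X\otimes\sE(h))\neq0\qquad\text{for all } 0\leq p\leq n,\ 1\leq q\leq n-1.
\]
\item[(b)] There is a dual Nakano semi-positive singular Hermitian metric $h$ of rank two on $\mathbb{C}^3$, and a $\db$-closed $(0,1)$-form $f\in L^2_{loc}(h)$, such that $\db u=f$ has no solution in $L^2(h)$ near the origin.
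\end{itemize}
\end{theorem}

Thus Theorem \ref{thm top} is the complete answer in higher rank.

\begin{corollary}\label{cor class}
Fix $n,r\geq2$, $0\leq p\leq n$ and $1\leq q\leq n$. The group $H^q(X,\Omega^p_X\otimes\sE(h))$ vanishes for every $X$ of dimension $n$ and every strictly Griffiths positive $(E,h)$ of rank $r$ if and only if $q=n$ and $p\geq\min\{r,n\}$. For strictly dual Nakano positive metrics, the condition is $q=n$ and $p\geq1$.
\end{corollary}

Le Potier's proof applies the Akizuki-Nakano theorem on $\mathbb{P}(E)$ in intermediate bidegrees, where that theorem fails for singular metrics \cite{Ram72}, \cite[Remark 2.10]{Wat23}. We show that it survives for forms pulled back from $(n,q)$-forms or $(p,n)$-forms on $X$ (Theorem \ref{thm key}). The numerical dimension enters through a current satisfying a pointwise trace inequality. To construct it we combine the Calabi-Yau theorem with Hahn-Banach duality, following Lamari \cite{Lam99}, Chiose \cite{Chi16} and Popovici \cite{Pop16}. Duality with such pointwise constraints appears in the recent work of Tosatti \cite{Tos26} and, for the trace, of J.~Liu \cite{Liu26}.

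\section{Proof of Theorem \ref{thm BS}}

In this section we prove Theorem \ref{thm key}, construct currents to which it applies, and deduce Theorem \ref{thm BS}.

Let $\pi:P=\mathbb{P}(E)\to X$ be the bundle of lines in $E^*$, of dimension $N=n+r-1$, and let $L=\sO_P(1)$, a quotient of $\pi^*E$. Fix a smooth metric $h_0$ on $E$ and use the same symbol for the induced metric on $L$. The form $\theta=i\Theta_{L,h_0}$ is positive on the fibers $P_x$.

\begin{definition}\label{def nd}
For a pseudo-effective class $\alpha\in H^{1,1}(X,\mathbb{R})$, put
\[
\nd(\alpha)=\max\bigl\{k\leq n\mid \limsup_{\varepsilon\to0}\varepsilon^{k-n}\vol(\alpha+\varepsilon\{\omega\})>0\bigr\}.
\]
We write $E\geq\alpha$ if, for every $\tau>0$, the class $\{\theta\}-\pi^*\alpha+\tau\pi^*\{\omega\}$ contains a \kah current with analytic singularities whose polar set does not map onto $X$. We call $E$ \textit{pseudo-effective} if $E\geq0$, and then put
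\[
\nd(E)=\max\{\nd(\alpha)\mid \alpha \text{ is pseudo-effective and } E\geq\alpha\}.
\]
\end{definition}

This notion of pseudo-effectivity is the strong one of \cite{Wu22}; on projective manifolds it is weak positivity. For line bundles, $\nd(E)=\nd(c_1(E))$. The number $\nd(\alpha)$ is the usual one for nef classes, and is never smaller than the numerical dimension defined by positive intersection products.

For $(1,1)$-forms $\gamma>0$ and $\beta\geq0$, let $\tr_\gamma\beta$ be the sum of the eigenvalues of $\beta$ with respect to $\gamma$. It is a decreasing convex function of $\gamma$. For a positive current $T$, the notation $\tr_T\beta\leq c$ means that its absolutely continuous part satisfies $T_{ac}>0$ and $\tr_{T_{ac}}\beta\leq c$ almost everywhere.

An $E$-valued form $f$ on $X$ induces an $L$-valued form $\widetilde f$ on $P$. At a point $\ell\in P_x$ we regard $\widetilde f$ as an $L_\ell$-valued form on $T_{X,x}$, and denote its norm by $|\widetilde f|_{h_0,\omega}$.

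\begin{theorem}\label{thm key}
Let $\beta\geq0$ be a smooth closed $(1,1)$-form on $X$. Let $\varphi$ be a quasi-plurisubharmonic function on $P$ which is finite at every point of $P_x$ for almost all $x$. Assume that
\[
T=\theta+\pi^*\beta+\idd\varphi\ \text{ is a \kah current and }\ \tr_T\pi^*\beta\leq c.
\]
Let $p=n$ or $q=n$, with $p+q-N>c$. Let $f$ be a smooth $\db$-closed $(0,q)$-form with values in $\Omega^p_X(\log D)(-D)\otimes E$, regarded as an $E$-valued $(p,q)$-form. Assume that, over almost every point of $X$,
\[
|\widetilde f|^2_{h_0,\omega}\,e^{-\varphi}\leq F\circ\pi,\qquad\text{where } F\in L^s(X) \text{ for some } s>1.
\]
Then the class of $f$ in $H^q(X,\Omega^p_X(\log D)(-D)\otimes E)$ is zero.
\end{theorem}

We need two lemmas. The first follows by simultaneous diagonalization.

\begin{lemma}\label{lem mono}$\mathrm{(cf.}$ \cite[Chapter VIII]{Dem}, \cite[Lemma 2.2]{Wat23}$\mathrm{)}$
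If $\gamma\geq\gamma'>0$ and $u$ has type $(n,q)$ or $(p,n)$, then $|u|^2_\gamma dV_\gamma\leq|u|^2_{\gamma'}dV_{\gamma'}$.
\end{lemma}

The second uses the gluing of local convolutions from \cite{Dem92}, \cite{BK07} and \cite{Che21}. We write $\nu(\varphi,y)$ for the Lelong number.

\begin{lemma}\label{lem reg}
Let $(Y,\omega_Y)$ be a compact \kah manifold, and let $\theta'$ and $\beta'\geq0$ be smooth closed real $(1,1)$-forms. Assume that $T=\theta'+\idd\varphi\geq2\omega_Y$ and $\tr_T\beta'\leq c<c'$. Then there are $\kappa,\delta,C>0$ and smooth functions $\varphi_t$, for small $t>0$, such that $T_t=\theta'+\idd\varphi_t$ satisfies:
\begin{itemize}
\item[(i)] $\varphi\leq\varphi_t\leq C$ and $T_t\geq-C\omega_Y$ on $Y$;
\item[(ii)] on each compact subset of $\{\nu(\varphi,\cdot)<\delta\}$, for all sufficiently small $t$,
\[
T_t-\kappa\omega_Y\geq\omega_Y,\qquad \tr_{T_t-\kappa\omega_Y}\beta'\leq c'.
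\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $0<\kappa\leq1/5$ with $(c+\kappa)/(1-2\kappa)\leq c'$. Cover $Y$ by finitely many balls $B_i$, each relatively compact in a coordinate chart on which $\theta'=\idd w_i$. Put $u_i=\varphi+w_i$ and $\varphi_{i,t}=u_i*\rho_t-w_i\geq\varphi$, where $\rho_t$ is a radial smoothing kernel of radius $t$. Then $T_{i,t}:=\theta'+\idd\varphi_{i,t}\geq T_{ac}*\rho_t$. Jensen's inequality and the uniform continuity of $\beta'$ and $\omega_Y$ give, for small $t$,
\begin{equation}\label{eq conv}
T_{i,t}\geq(2-\kappa)\omega_Y,\qquad \tr_{T_{i,t}}\beta'\leq c+\kappa\quad\text{on } B_i.
\end{equation}

We next compare the $\varphi_{i,t}$. Let $m_i(y,t)$ be the maximum of $u_i$ on the closed ball of center $y$ and radius $t$. It is continuous in $y$, and convex and nondecreasing in $\log t$. For a fixed small $t_1$, the continuous functions
\[
s_i(y,t)=\frac{m_i(y,t_1)-m_i(y,t)}{\log t_1-\log t}
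\]
decrease to $\nu(\varphi,y)$ as $t\to0$. For fixed $\Lambda>1$ and small $t$, convexity gives $m_i(y,\Lambda t)-m_i(y,t)\leq s_i(y,t)\log\Lambda$.

Apply the mean value inequality to $u_i-m_i(y,3t)\leq0$ on a ball of radius $2t$ centered at a point where $m_i(y,t)$ is attained. This gives
\[
0\leq m_i(y,t)-u_i*\rho_t(y)\leq C\bigl(m_i(y,3t)-m_i(y,t)\bigr)\leq C's_i(y,t).
\]
Balls in two charts are comparable up to a fixed factor $\Lambda$, and $w_i-w_k$ is smooth. Hence, on $B_i\cap B_k$,
\begin{equation}\label{eq disc}
|\varphi_{i,t}-\varphi_{k,t}|\leq C_1\bigl(\max\{s_i,s_k\}+t\bigr).
\end{equation}
Let $d_t(y)$ be the maximum of the left-hand side over the pairs with $y\in B_i\cap B_k$.

Choose smooth functions $\vartheta_i$ with compact support in $B_i$ and $\sum\vartheta_i^2=1$. Put
\[
\varphi_t=\delta\log\sum_i\vartheta_i^2e^{\varphi_{i,t}/\delta},\qquad \lambda_i=\vartheta_i^2e^{(\varphi_{i,t}-\varphi_t)/\delta}.
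\]
Then $\sum\lambda_i=1$ and $\varphi\leq\varphi_t\leq C$. The function $\log\sum e^{x_i}$ is convex, and $\vartheta_i^2\,\idd\log\vartheta_i^2=2\vartheta_i\,\idd\vartheta_i-2i\partial\vartheta_i\wedge\db\vartheta_i$ is bounded. Therefore
\[
T_t\geq A_t-C_2\,\delta e^{d_t/\delta}\omega_Y,\qquad A_t:=\sum\lambda_iT_{i,t},
\]
with $C_1,C_2$ independent of $\delta$ and $t$. Fix $\delta$ with $C_2\delta e^{3C_1}\leq\kappa$. Since $d_t$ is uniformly bounded by \eqref{eq disc}, (i) follows.

On a compact subset of $\{\nu(\varphi,\cdot)<\delta\}$, Dini's theorem and \eqref{eq disc} give $d_t\leq3C_1\delta$ for small $t$. There $T_t-\kappa\omega_Y\geq A_t-2\kappa\omega_Y\geq(1-2\kappa)A_t$. By convexity $A_t$ satisfies \eqref{eq conv}, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm key}]
\textit{Step 1: reduction to $P$.} Put $\widetilde D=\pi^*D$. The bundle $\Omega^p_P(\log\widetilde D)$ has a filtration with graded pieces $\pi^*\Omega^{p-j}_X(\log D)\otimes\Omega^j_{P/X}$. By Bott's formula, all direct images of $\Omega^j_{P/X}\otimes L$ vanish for $j\geq1$. Thus, as in \cite{LeP75}, the map $f\mapsto\widetilde f$ induces an isomorphism
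\[
H^q(X,\Omega^p_X(\log D)(-D)\otimes E)\cong H^q(P,\Omega^p_P(\log\widetilde D)(-\widetilde D)\otimes L).
\]
By Serre duality, it suffices to prove $\int_P\widetilde f\wedge g=0$ for every smooth $\db$-closed $(0,N-q)$-form $g$ with values in $\Omega_P^{N-p}(\log\widetilde D)\otimes L^{-1}$.

\smallskip
\textit{Step 2: the metrics.} Choose a \kah form $\omega_P$ with $T\geq2\omega_P$, and $c'$ with $c<c'<p+q-N$. Apply Lemma \ref{lem reg} to $T$ and $\pi^*\beta$. The set
\[
A=D\cup\pi(\{\nu(\varphi,\cdot)\geq\delta\})
\]
is analytic by the theorems of Siu and Remmert. It has measure zero by the assumption on $\varphi$.

Let $\psi_0\leq-1$ be a quasi-plurisubharmonic function on $X$ with analytic singularities along $A$, smooth elsewhere. For each component $D_i=\{s_i=0\}$ of $D$, $i\geq1$, let $\psi_i=\log|s_i|^2\leq-1$. Put
\[
\rho_i=\log(-\psi_i),\qquad \Psi=\sum_{i\geq1}\psi_i-\sum_{i\geq0}\rho_i.
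\]
Then $\Psi$ is quasi-plurisubharmonic, and $\idd\Psi\geq\sum_{i\geq0}i\partial\rho_i\wedge\db\rho_i-C_0\omega$ on $X\setminus A$. Fix $a>0$ so small that $aC_0\pi^*\omega\leq\kappa\omega_P$ and $Fe^{-a\Psi}\in L^1(X)$. This is possible by Skoda's integrability theorem and H\"older's inequality.

We regard these functions as functions on $P$. Let $U_j=\{\rho_0<3j\}$, and choose $t_j$ so that Lemma \ref{lem reg}(ii) holds on $\overline U_j$. Define
\[
\phi_j=\varphi_{t_j}+a\Psi,\qquad h_j=h_0e^{-\phi_j},\qquad \Omega_j=i\Theta_{L,h_j}+\pi^*\beta.
\]
On $U_j$, the form $\Omega_j$ is \kah and
\begin{equation}\label{eq Om}
\Omega_j\geq\omega_P+a\sum_{i\geq0}i\partial\rho_i\wedge\db\rho_i,\qquad \tr_{\Omega_j}\pi^*\beta\leq c'.
\end{equation}
Let $\|\cdot\|_j$ be the $L^2$-norm on $U_j$ defined by $\Omega_j$ and $h_j^{\pm1}$. The constants below do not depend on $j$.

\smallskip
\textit{Step 3: the norms of $g$ and $\widetilde f$.} By Lemma \ref{lem reg}(i), there is a \kah form $\omega'\geq\theta+\pi^*\beta$ such that every $\phi_j$ is $\omega'$-plurisubharmonic on $P$. For large $M$, the bounded $\omega'$-plurisubharmonic function $\max\{\phi_j,-M\}$ equals $\phi_j$ on $U_j$. Hence $\int_{U_j}\Omega_j^N\leq\int_P\omega'^N$.

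By \eqref{eq Om}, smooth forms have bounded $\Omega_j$-norm, and the logarithmic differential of a local equation of $D_i$ has norm at most $C|\psi_i|$. So the squared pointwise norm of $g$ is at most $C\prod_{i\geq1}\psi_i^2e^{a\psi_i}\leq C'$. Therefore
\begin{equation}\label{eq g}
\|g\|_j\leq C.
\end{equation}

At $\ell\in P_x\cap U_j$, let $\gamma$ be the quotient metric induced by $\Omega_j$ on $T_{X,x}$. Then $\gamma\geq C^{-1}\omega$. Splitting $T_{P,\ell}$ orthogonally and using Lemma \ref{lem mono}, we get
\[
|\widetilde f|^2_{h_j,\Omega_j}dV_{\Omega_j}
=|\widetilde f|^2_{h_j,\gamma}\,\pi^*dV_\gamma\wedge\frac{\Omega_j^{r-1}}{(r-1)!}
\leq CFe^{-a\Psi}\,\pi^*dV_\omega\wedge\Omega_j^{r-1}.
\]
Now $U_j$ is a union of fibers, and $\int_{P_x}\Omega_j^{r-1}=\int_{P_x}\theta^{r-1}$. Since $Fe^{-a\Psi}$ is integrable, it follows that
\begin{equation}\label{eq f}
\|\widetilde f\|_j\leq C,\qquad \|\mathbf{1}_{\{\rho_0\geq j\}}\widetilde f\|_j\longrightarrow0.
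\end{equation}

\smallskip
\textit{Step 4: the Bochner inequality.} Let $g_j$ be the component of $g|_{U_j}$ orthogonal to all $\db v$ with $v$ smooth and compactly supported in $U_j$. Then $\db g_j=0$ and $\db^*g_j=0$ in the sense of distributions, so $g_j$ is smooth. Moreover $\|g_j\|_j\leq\|g\|_j$. Since $\widetilde f$ is closed and square integrable,
\[
\int_{U_j}\widetilde f\wedge g=\int_{U_j}\widetilde f\wedge g_j.
\]

The curvature of $(L^{-1},h_j^{-1})$ is $\pi^*\beta-\Omega_j$. On forms of type $(N-p,N-q)$ we have
\[
[\pi^*\beta-\Omega_j,\Lambda_{\Omega_j}]\geq p+q-N-\tr_{\Omega_j}\pi^*\beta\geq p+q-N-c'>0.
\]
Let $\chi_j=\chi(\rho_0/j)$, where $0\leq\chi\leq1$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. By \eqref{eq Om}, $|d\chi_j|_{\Omega_j}\leq C/j$. The Bochner-Kodaira-Nakano inequality for the compactly supported form $\chi_jg_j$, together with \eqref{eq g}, gives $\|\chi_jg_j\|_j\leq C/j$. By \eqref{eq f},
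\[
\Bigl|\int_{U_j}\widetilde f\wedge g\Bigr|\leq\|\widetilde f\|_j\|\chi_jg_j\|_j+\|(1-\chi_j)\widetilde f\|_j\|g_j\|_j\longrightarrow0.
\]
As $\widetilde f\wedge g$ is smooth on $P$, we conclude that $\int_P\widetilde f\wedge g=0$.
\end{proof}

We now construct currents with small trace.

\begin{lemma}\label{lem HB}$\mathrm{(cf.}$ \cite{Pop16}, \cite{Tos26}, \cite{Liu26}$\mathrm{)}$
Let $\gamma$ be a \kah class and $\beta$ a \kah form on $X$. Put $c_0=n\{\beta\}\cdot\gamma^{n-1}/\gamma^n$. Then $\gamma$ contains a closed positive current $S$ with $\tr_S\beta\leq c_0$.
\end{lemma}

\begin{proof}
Use $\beta$-orthonormal frames to identify real $(1,1)$-forms $S$ and real $(n-1,n-1)$-forms $G$ with Hermitian matrices, so that $S\wedge G=\tr(SG)\beta^n$. For $G\geq0$, the Cauchy-Schwarz inequality gives
\[
w(G):=(\tr\sqrt G)^2=\inf_{S>0}\tr(SG)\tr(S^{-1}).
\]
Thus $\Phi(G)=c_0^{-1}\int_Xw(G)\beta^n$ is superadditive and positively homogeneous on smooth forms $G\geq0$.

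Let $\mathcal V$ be the space of smooth real $\partial\db$-closed $(n-1,n-1)$-forms, and put $l(G)=\int_X\gamma\wedge G$ on $\mathcal V$. We claim that $l(G)\geq\Phi(G)$ if $G\in\mathcal V$ and $G\geq0$. We may assume $G>0$. By Yau's theorem there is a \kah form $S\in\gamma$ with $S^n$ a constant multiple of $w\beta^n$, where $w=w(G)$. Then $\int w\tr(S^{-1})\beta^n=c_0\int w\beta^n$. Hence
\[
\int w\beta^n\leq\int\sqrt{\tr(SG)}\sqrt{w\tr(S^{-1})}\,\beta^n\leq l(G)^{1/2}\Bigl(c_0\int w\beta^n\Bigr)^{1/2},
\]
which proves the claim.

By the claim and superadditivity,
\[
Q(G)=\inf\{l(H)-\Phi(H-G)\mid H\in\mathcal V,\ H\geq G\}
\]
is a finite sublinear function on all smooth real $(n-1,n-1)$-forms. By the Hahn-Banach theorem there is a linear functional $S\leq Q$. Taking $H=G$ shows that $S=l$ on $\mathcal V$. Taking $H=0$ in $Q(-G)$ shows that $S(G)\geq\Phi(G)$ for $G\geq0$. So $S$ is a positive current, and by the duality between Bott-Chern and Aeppli cohomology it is closed and lies in $\gamma$.

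Multiply $G$ by cut-off functions and let it range over a countable dense family. At almost every point we obtain $c_0\tr(S_{ac}G)\geq w(G)$ for all matrices $G\geq0$. Matrices of rank one show that $S_{ac}>0$, and $G=S_{ac}^{-2}$ gives $\tr(S_{ac}^{-1})\leq c_0$.
\end{proof}

\begin{proposition}\label{prop current}
Let $E$ be pseudo-effective and $k=\nd(E)$. There are a \kah form $\beta$ on $X$, a number $c<n-k+1$, and quasi-plurisubharmonic functions $\varphi_1$ on $P$ and $u$ on $X$ such that $\varphi_1\geq u\circ\pi$ and
\[
T_1=\theta+\pi^*\beta+\idd\varphi_1\ \text{ is a \kah current with }\ \tr_{T_1}\pi^*\beta\leq c.
\]
\end{proposition}

\begin{proof}
Take a pseudo-effective class $\alpha$ with $E\geq\alpha$ and $\nd(\alpha)=k$. Put $m=n-k+1$ and $V(\varepsilon)=\vol(\alpha+\varepsilon\{\omega\})$. By \cite{Bou02a}, $V(\varepsilon)$ is the supremum of $\gamma^n$ over all decompositions
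\[
\mu^*(\alpha+\varepsilon\{\omega\})=\gamma+\{\Delta\},
\]
where $\mu$ is a modification, $\gamma$ is a \kah class and $\Delta$ is an effective $\mathbb{R}$-divisor.

We claim that $n\varepsilon\,\mu^*\{\omega\}\cdot\gamma^{n-1}<m\gamma^n$ for some $\varepsilon$ and some decomposition. Otherwise
\[
V(\varepsilon+t)\geq(\gamma+t\mu^*\{\omega\})^n\geq(1+mt/\varepsilon)\gamma^n
\]
always holds, so $V(\varepsilon+t)\geq(1+mt/\varepsilon)V(\varepsilon)$. Iterating with $t/\varepsilon\to0$ gives $V(\varepsilon)\leq\varepsilon^mV(1)$ for $\varepsilon<1$. This contradicts $\nd(\alpha)=k$.

Apply Lemma \ref{lem HB} to this $\gamma$ and to a \kah form slightly larger than $\varepsilon\mu^*\omega$. Add $[\Delta]$ and push forward. We get a closed positive current $S\in\alpha+\varepsilon\{\omega\}$ with $\tr_S(\varepsilon\omega)\leq c_0<m$.

Choose $\tau>0$ with $c=(1+\tau/\varepsilon)c_0<m$, and let $R$ be the \kah current given by Definition \ref{def nd}. Put $\beta=(\varepsilon+\tau)\omega$ and $T_1=R+\pi^*S$. The quotient metric induced on $T_X$ by $(T_1)_{ac}$ dominates $S_{ac}$, so $\tr_{T_1}\pi^*\beta\leq c$. The poles of $R$ lie over a proper analytic subset of $X$. By the Nullstellensatz, its potential is bounded below by the pull-back of a quasi-plurisubharmonic function with analytic singularities along that subset. This gives $u$.
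\end{proof}

\begin{proof}[Proof of Theorem \ref{thm BS}]
Let $k=\nd(E)$, $p\leq k-r$ and $\sigma\in H^0(X,\Omega^p_X(\log D)\otimes E^*)$. Take the data of Proposition \ref{prop current}. By Skoda's theorem, there is a ball $B\subset X\setminus D$ on which $e^{-u}$ is square integrable.

Let $f$ be any smooth $E$-valued $(n-p,n)$-form with compact support in $B$. We have
\[
(n-p)+n-N=n-p-r+1\geq n-k+1>c.
\]
So Theorem \ref{thm key} applies with $F=C\mathbf{1}_Be^{-u}$, and $f$ has class zero in $H^n(X,\Omega_X^{n-p}(\log D)(-D)\otimes E)$. Hence $\int_X\sigma\wedge f=0$. Since $f$ is arbitrary, $\sigma$ vanishes on $B$, and so on $X$.
\end{proof}

\begin{remark}\label{rem sharp}
Let $p\geq1$ and $n\geq p+r-1$. Take $X=B\times M\times Z$, where $B$ is a compact ball quotient of dimension $r$, $M$ has dimension $p-1$ and ample canonical bundle, and $Z$ is a torus. The bundle $\Omega^1_B\boxtimes K_M$ is Griffiths positive on $B\times M$. Its pull-back $E$ is a subbundle of $\Omega_X^p$ of rank $r$, and $\nd(E)\geq p+r-1$. So Theorem \ref{thm BS} is sharp.
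\end{remark}

\section{Singular Hermitian metrics and $L^2$-subsheaves}

This section recalls the positivity notions and proves a duality statement for $\sE(h)$.

\begin{definition}(cf.\ \cite{BP08}, \cite{Rau15}, \cite{Ina22}, \cite[Section 4]{Wat23})
A \textit{singular Hermitian metric} $h$ on $E$ is a measurable family of Hermitian forms which is finite and positive definite almost everywhere.
\begin{itemize}
\item It is \textit{Griffiths semi-positive} if $\log|\xi|^2_{h^*}$ is plurisubharmonic for every local holomorphic section $\xi$ of $E^*$.
\item It is \textit{dual Nakano semi-positive} if, in addition, $\idd\bigl(i^{(n-1)^2}\{v,v\}_{h^*}\bigr)\geq0$ for every local holomorphic $E^*$-valued $(n-1)$-form $v$.
\item It is \textit{strictly} positive in either sense if there is $\delta>0$ such that $he^{\delta w}$ is semi-positive in that sense for every local potential $w$ of $\omega$.
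\end{itemize}
\end{definition}

We use the following standard facts for Griffiths semi-positive $h$ (see \cite{BP08}, \cite{Rau15}, \cite{PT18} and the proof of \cite[Proposition 4.10]{Wat23}).
\begin{itemize}
\item The metric $h^*$ is locally bounded and $\log\det h^*$ is plurisubharmonic. Locally, $C^{-1}|s|_{h_0}^2\leq|s|^2_h\leq C|s|_{h_0}^2\det h$.
\item Locally, $h$ is an increasing limit of smooth Griffiths semi-positive metrics. These can be taken dual Nakano semi-positive if $h$ is.
\item A Griffiths semi-positive metric defined outside a proper analytic subset extends across it if $h^*$ is locally bounded.
\end{itemize}

The function $\varphi_h([\ell])=\log(|\ell|^2_{h^*}/|\ell|^2_{h_0^*})$ on $P$ satisfies $\theta+\idd\varphi_h\geq0$. It is finite on $P_x$ whenever $\det h^*(x)>0$. For every $E$-valued form $f$,
\begin{equation}\label{eq sup}
|\widetilde f|^2_{h_0,\omega}e^{-\varphi_h}\leq|f|^2_{h,\omega}.
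\end{equation}

\begin{lemma}\label{lem psef}
Let $\gamma\geq0$ be a smooth closed $(1,1)$-form. If $he^w$ is Griffiths semi-positive for every local potential $w$ of $\gamma$, then $E\geq\{\gamma\}$.
\end{lemma}

\begin{proof}
For $\tau>0$ and small $t>0$,
\[
\theta-\pi^*\gamma+\tau\pi^*\omega+(1-t)\idd\varphi_h\geq t(\theta-\pi^*\gamma)+\tau\pi^*\omega>0.
\]
Demailly's approximation theorem \cite{Dem92} gives a less singular \kah current with analytic singularities in the same class. Its poles lie over the null set $\{\det h^*=0\}$.
\end{proof}

\begin{lemma}\label{lem bounded}
Let $h$ be Griffiths semi-positive. Let $\xi$ be a local meromorphic section of $E^*$ such that $\xi(s)$ is holomorphic for every local section $s$ of $\sE(h)$. Then $|\xi|_{h^*}$ is locally bounded.
\end{lemma}

\begin{proof}
Plurisubharmonic functions extend across analytic sets of codimension two. So we may work near a closed polydisc $\overline B$ on which $z_1^m\xi$ is holomorphic. Let $H=\{z_1=0\}$. By Siu's decomposition,
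\[
\log\det h^*=a\log|z_1|^2+\phi,
\]
where $\phi$ is plurisubharmonic with generic Lelong number zero along $H$.

Let $h_j$ be smooth Griffiths semi-positive metrics increasing to $h$. By the Demailly-Skoda theorem \cite{DS79}, the metrics $|z_1|^{2a}h_j\det h_j$ are Nakano semi-positive on $B\setminus H$. They increase to $he^{-\phi}$. Let $y\in B\setminus H$ with $\phi(y)>-\infty$, and let $e\in E_y$. The Ohsawa-Takegoshi theorem for Nakano semi-positive bundles \cite{Dem00} and Montel's theorem give a holomorphic section $s$ on $B\setminus H$ with
\[
s(y)=e,\qquad \int_B|s|_h^2e^{-\phi}\leq C|e|_h^2e^{-\phi(y)},
\]
where $C$ is independent of $y$ and $e$.

As $\phi$ is bounded above, $s$ extends to a section of $\sE(h)$ on $B$. So $\xi(s)$ is holomorphic. The $L^2$-norm of $z_1^m\xi(s)$ is controlled by that of $s$. By the mean value inequality and the maximum principle in $z_1$, we get $|\xi(s)|^2\leq C\int_B|s|^2_he^{-\phi}$ on a smaller polydisc $B'$.

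Evaluating at $y\in B'$ gives $|\xi|^2_{h^*}\leq Ce^{-\phi}$, that is,
\[
\log|z_1^m\xi|^2_{h^*}+\phi\leq m\log|z_1|^2+C.
\]
Hence the generic Lelong number of $\log|z_1^m\xi|^2_{h^*}$ along $H$ is at least that of $m\log|z_1|^2$. By Siu's decomposition, their difference $\log|\xi|^2_{h^*}$ is plurisubharmonic on $B'$.
\end{proof}

\begin{proposition}\label{prop dual}
Let $h$ be Griffiths semi-positive. If $H^n(X,\Omega^p_X\otimes\sE(h))\neq0$, then there is a nonzero meromorphic $E^*$-valued $(n-p)$-form $\sigma$ on $X$ with $|\sigma|_{h^*,\omega}$ bounded.
\end{proposition}

\begin{proof}
Let $Y$ be the complex subspace defined by the coherent ideal $\sI(\det h)$, so $\dim Y<n$. Put $\mathscr F=\sI(\det h)\cdot\sO(E)\subset\sE(h)$.

We first show that $H^q(Y,\mathscr M)=0$ for $q\geq n$ and every $\sO_Y$-module $\mathscr M$, coherent or not. This holds for $q>2n$ for topological reasons. Now $\mathscr M$ is a quotient of a direct sum of sheaves $j_!\sO_U$, with $U\subset Y$ Stein and open. We have $H^q_c(U,\sO_U)=0$ for $q>\dim Y$ \cite[Chapter I, \S3]{BS76}, and cohomology on a compact space commutes with direct sums. The assertion follows by descending induction on $q$.

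Applying this to $\Omega^p_X\otimes\sE(h)/\mathscr F$, we see that
\[
H^n(X,\Omega^p_X\otimes\mathscr F)\to H^n(X,\Omega^p_X\otimes\sE(h))
\]
is surjective. By Serre duality, a nonzero linear form $\lambda$ on the target gives a nonzero $\sigma\in\operatorname{Hom}(\mathscr F,\Omega_X^{n-p})$. This is a meromorphic $E^*$-valued form, holomorphic outside $Y$.

Let $s$ be a section of $\sE(h)$ on an open set $U$. Let $v$ be a smooth $(p,n-1)$-form with compact support in $U$ such that $\db v$ is supported in $U\setminus Y$. The class of $\db v$ in $H^n_c(U\setminus Y,\Omega^p_X)$ maps to zero in $H^n_c(U,\Omega^p_X)$. Multiplying by $s$ and applying $\lambda$, we obtain
\[
\int_U\sigma(s)\wedge\db v=0.
\]
Near a point where $Y=\{z_1=0\}$ as a set, take
\[
v=\chi(z_1)z_1^j\,w(z_2,\dots,z_n)\,dz_J\wedge d\overline z_2\wedge\dots\wedge d\overline z_n,
\]
where $j\geq0$, $\chi$ and $w$ are test functions, and $\chi=1$ near $0$. By Cauchy's formula, all Laurent coefficients of $\sigma(s)$ of negative order in $z_1$ vanish. So $\sigma(s)$ is holomorphic in codimension one, hence on $U$. Lemma \ref{lem bounded} now applies to the coefficients of $\sigma$.
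\end{proof}

\section{Proofs of Theorem \ref{thm top} and \ref{thm LP}}

\begin{proof}[Proof of Theorem \ref{thm top}]
Suppose that the group is nonzero, and take $\sigma$ from Proposition \ref{prop dual}.

\textit{The Griffiths case.} Generically, $\sigma$ is a map $E\to\Omega_X^{n-p}$ of some rank $r'$ with $1\leq r'\leq r$. If $p=n$, then $r'=1$. Choose a \kah modification $\mu:X'\to X$ on which the image of $\sigma$ extends to a subbundle $G\subset\mu^*\Omega_X^{n-p}$.

A local section $\eta$ of $G^*$ lifts to $\mu^*\Lambda^{n-p}T_X$. Hence $|\sigma^*\eta|_{h^*}$ is locally bounded. The formula $|\eta|=|\sigma^*\eta|_{h^*}$ therefore defines the dual of a Griffiths semi-positive singular metric on $G$, which satisfies the assumption of Lemma \ref{lem psef} with $\gamma=\delta\mu^*\omega$. This class is big, so $\nd(G)=n$. Since $G\subset\Omega^{n-p}_{X'}$, Theorem \ref{thm BS} gives $n-p>n-r'$, that is, $p<r'$. This contradicts $p\geq\min\{r,n\}$.

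\textit{The dual Nakano case.} Let $p\geq1$ and $k=n-p$. The positive $(n-1,n-1)$-form
\[
\Gamma=i^{k^2}\{\sigma,\sigma\}_{h^*}\wedge\omega^{p-1}
\]
has bounded coefficients. For a smooth metric on $E^*$, away from the poles of $\sigma$,
\[
\idd\bigl(i^{k^2}\{\sigma,\sigma\}\bigr)=i^{(k+1)^2}\{D'\sigma,D'\sigma\}-i^{k^2}\{i\Theta_{E^*}\sigma,\sigma\}.
\]
At each point, $\omega^{p-1}$ is a sum of forms $i^{(p-1)^2}\zeta\wedge\overline\zeta$. If $i\Theta_{E^*}\leq-\delta\omega\otimes\mathrm{id}$ in the sense of Nakano, applying this to the $(n-1)$-forms $\sigma\wedge\zeta$ gives $\idd\Gamma\geq\delta\,\Gamma\wedge\omega$. By local approximation, the same inequality holds for $h^*$, in the sense of currents, outside the polar set $A$ of $\sigma$.

Define $\rho_0$ and $\chi_j$ for this $A$ as in the proof of Theorem \ref{thm key}. The function $-\rho_0$ is quasi-plurisubharmonic and $-\idd\rho_0\geq i\partial\rho_0\wedge\db\rho_0-C\omega$. So $\idd\rho_0$ and $i\partial\rho_0\wedge\db\rho_0$ are integrable, and $\idd\chi_j$ has $L^1$-norm $O(1/j)$. Thus
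\[
\delta\int_X\chi_j\Gamma\wedge\omega\leq\int_X\Gamma\wedge\idd\chi_j\longrightarrow0.
\]
Hence $\sigma=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm LP}]
Represent a class of $H^q(X,K_X\otimes\sE(h))$ by a \v Cech cocycle on a finite open cover. A partition of unity gives a Dolbeault representative $f$ of its image in $H^q(X,K_X\otimes E)$. The form $f$ is smooth, and $|f|_h\in L^2(X)$. For $\sE_+(h)$ we get in the same way $|f|_h\in L^t(X)$ for some $t>2$.

(a) Put $\varphi=(1-\eta)\varphi_h$ and $\beta=0$. For small $\eta>0$,
\[
\theta+\idd\varphi\geq\eta\theta+(1-\eta)\delta\pi^*\omega>0.
\]
By \eqref{eq sup}, we can take $F=C|f|_h^{2(1-\eta)}\in L^{1/(1-\eta)}$. Since $n+q-N=q-r+1>0$, Theorem \ref{thm key} with $c=0$ and $D=0$ shows that $f$ is exact.

Suppose that $E'=\sE(h)$ is locally free. It agrees with $E$ outside $V(\sI(\det h))$. By Lemma \ref{lem bounded}, $h^*$ is locally bounded on $E'^*$. So $h$ is a strictly Griffiths positive metric on $E'$, and every local section of $E'$ is square integrable. Applied to $(E',h)$, the first assertion says that the identity of $H^q(X,K_X\otimes E')$ is zero.

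(b) The bundle $E$ is pseudo-effective by Lemma \ref{lem psef}. Take the data of Proposition \ref{prop current}, and put $\varphi=(1-\eta)\varphi_h+\eta\varphi_1$. Then
\[
T=\theta+\pi^*(\eta\beta)+\idd\varphi\geq\eta T_1,\qquad \tr_T\pi^*(\eta\beta)\leq c<n-\nd(E)+1\leq q-r+1.
\]
We can take $F=C|f|_h^{2(1-\eta)}e^{-\eta u}$. For small $\eta$, Skoda's theorem and H\"older's inequality show that $F\in L^s$ for some $s>1$. So $f$ is exact by Theorem \ref{thm key}.

Finally, $\mathscr F=\sI(\det h)\cdot\sO(E)$ lies in $\sE_+(h)$, by the strong openness theorem for plurisubharmonic functions \cite{GZ15}. If $q>\dim V(\sI(\det h))$, the map $H^q(X,K_X\otimes\mathscr F)\to H^q(X,K_X\otimes E)$ is surjective. It is also zero, which proves the last assertion.
\end{proof}

\section{Proofs of Theorem \ref{thm ex} and Corollary \ref{cor class}}

Both counterexamples come from one construction. Let $A$ be a line bundle with a smooth metric on a complex manifold. Let $s=(s_0,s_1,s_2)$ be sections of $A$ whose common zero set $\Lambda$ is empty or of codimension three. Define
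\[
\phi:A^{\oplus3}\to E:=(A^{\otimes2})^{\oplus2},\qquad \phi(a)=(s_0a_1-s_1a_0,\ s_0a_2-s_2a_0).
\]
The map $\phi$ is surjective where $s_0\neq0$. Its image $\mathscr G$ fits into an exact sequence
\begin{equation}\label{eq seq}
0\to\sO\xrightarrow{\ s\ }A^{\oplus3}\to\mathscr G\to0.
\end{equation}

Let $h$ be the quotient metric, so that $|\xi|_{h^*}=|\phi^*\xi|$. If $w$ is a local potential of $i\Theta_A$, then $h^*e^{-w}$ is the pull-back of a flat metric by a holomorphic map. Hence $he^w$ is dual Nakano semi-positive.

We claim that $\sE(h)=\mathscr G$. Sections of $\mathscr G$ have locally bounded norm. Conversely, outside $\Lambda$ the sheaf $\mathscr G$ is a vector bundle on which $h$ is a smooth metric. So a section of $\sE(h)$ is a holomorphic section of $\mathscr G$ outside $\Lambda$. For a small ball $B$ we have $H^1(B\setminus\Lambda,\sO)=0$, because $\Lambda$ has codimension three. The section therefore lifts to $A^{\oplus3}$ on $B\setminus\Lambda$, and the lift extends by Hartogs' theorem.

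\begin{proof}[Proof of Theorem \ref{thm ex}]
(a) Take $A$ very ample with a positive metric, and take $s$ general. Then $h$ is strictly dual Nakano positive. Since $H^q(X,A)=0$ for $q\geq1$, the sequence \eqref{eq seq} gives
\[
H^q(X,\sE(h))\cong H^{q+1}(X,\sO_X)\neq0\qquad\text{for } 1\leq q\leq n-1.
\]
The bundles $\Omega^p_X$ are trivial, and (a) follows.

(b) On $\mathbb{C}^3$, take $A$ trivial and $s=(z_0^2,z_1^2,z_2^2)$. With indices taken modulo $3$, put
\[
\zeta=|z|^{-6}\sum_j\overline z_j\,d\overline z_{j+1}\wedge d\overline z_{j+2},\qquad
v_j=\frac{z_j}{2|z|^4}\bigl(\overline z_{j+1}d\overline z_{j+2}-\overline z_{j+2}d\overline z_{j+1}\bigr).
\]
The Bochner-Martinelli form $\zeta$ is not $\db$-exact on any punctured ball centered at $0$. Direct differentiation gives $\db v_j=z_j^2\zeta$, that is, $\db v=s\zeta$ for $v=(v_0,v_1,v_2)$.

Let $f=\phi(v)$. It has bounded coefficients and is closed outside $0$, hence on $\mathbb{C}^3$. Moreover $|f|_h\leq|v|\leq C|z|^{-2}$, so $f\in L^2_{loc}(h)$.

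Suppose that $\db u=f$ with $u\in L^2(h)$ on a ball $B$ centered at $0$. Then $u$ is a locally square integrable section of the vector bundle $\mathscr G$ on $B\setminus\{0\}$. Outside $\{z_0=0\}$, the form $\db u$ is the image of $v$ in $\mathscr G$. This equation extends across the hypersurface \cite[Chapter VIII, \S7]{Dem}, so $u$ is a smooth section of $\mathscr G$ on $B\setminus\{0\}$.

Lift $u$ to a smooth $\mathbb{C}^3$-valued function $u'$. Then $v-\db u'=sw$ for a smooth $(0,1)$-form $w$ on $B\setminus\{0\}$. Applying $\db$ gives $\zeta=\db w$, a contradiction.
\end{proof}

\begin{remark}
By Theorem \ref{thm ex}(b), the determinant twist in \cite[Theorem 6.1]{Wat23} and the boundedness assumption in \cite[Corollary 6.2]{Wat23} cannot simply be omitted. Theorem \ref{thm ex}(a) with $n\geq3$ shows that local freeness cannot be omitted in Theorem \ref{thm LP}(a).
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor class}]
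The conditions are sufficient by Theorem \ref{thm top}. For necessity, note that adding positive line bundles as direct summands raises the rank and preserves both positivity and non-vanishing. So Theorem \ref{thm ex}(a) excludes $q<n$.

Let $q=n$. The case $p=0$ is excluded by $E=K_X$ on a manifold with ample canonical bundle. If $1\leq p<\min\{r,n\}$, take $X=B\times M$, where $B$ is a compact ball quotient of dimension $p+1$ and $K_M$ is ample. Then $E=\Omega^1_B\boxtimes K_M$ is a Griffiths positive subbundle of $\Omega_X^{n-p}$, of rank $p+1\leq r$. By Serre duality, $H^n(X,\Omega_X^p\otimes E)\neq0$.
\end{proof}

\end{document}
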